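\documentclass[a4paper,11pt]{article}

\usepackage{mathpazo}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[small]{titlesec}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\setlist[enumerate]{label=\textup{(\roman*)},topsep=2mm,itemsep=1mm}
\setlist[itemize]{topsep=2mm,itemsep=1mm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\st}{\::\:}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\title{On finite extensions of hopfian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
There is a hopfian group $A$ whose direct product with a group of order $16$ is not hopfian.
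In particular, a group with a hopfian subgroup of finite index need not be hopfian.
The group $A$ is nilpotent of class $2$ and exponent $4$, and the number $16$ cannot be lowered.
\end{abstract}

\section{Introduction and statement of the main result}
\label{sec_intro}

A group is called \emph{hopfian} if each of its surjective endomorphisms is injective.
Finite groups have this property, and it is a basic question whether a hopfian group can lose it on being enlarged by a finite amount.

For finitely generated groups the answer has long been known.
Baumslag and Solitar \cite{BS} showed that hopficity need not descend to subgroups of finite index, but in 1969 Hirshon \cite[Corollary 2]{H69} proved that it does ascend: a finitely generated group with a hopfian subgroup of finite index is hopfian.
Maltcev and Ru\v{s}kuc \cite{MR} obtained the corresponding theorem for cofinite subsemigroups, and showed that in their setting finite generation cannot be omitted.
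Whether it can be omitted from Hirshon's theorem is recorded as an open problem in \cite{MR}, and again by Cain and Maltcev \cite{CM}.

The simplest finite extension of a group $A$ is a direct product $A\times B$ with $B$ finite.
Corner \cite{Corner} showed that the product of two infinite hopfian groups may be non-hopfian.
The case where $A$ is hopfian and $B$ is finite was studied by Hirshon in a series of papers.
He proved, among other things, that $A\times B$ is hopfian if $B$ is abelian \cite{H69}, if $A$ is abelian \cite{H70}, if the primary components of the torsion subgroup of the centre of $A$ satisfy the minimal condition \cite{H71}, and for certain $p$-groups $B$ of class $2$ with cyclic centre \cite{H72}.
As far as we know, even this case of the problem has remained unsettled.

In this paper we give a negative answer to both questions.
Let us say that a finite group $B$ \emph{preserves hopficity} if $A\times B$ is hopfian for every hopfian group $A$.
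Let $\ZZ_4\circ D_8$ be the central product of the cyclic group of order $4$ and the dihedral group of order $8$, with their central involutions identified; it has order $16$.

\begin{mainthm}
There exists a countable, residually finite, hopfian group $A$, nilpotent of class $2$ and exponent $4$, such that $A\times(\ZZ_4\circ D_8)$ is not hopfian.
All groups of order at most $16$ other than $\ZZ_4\circ D_8$ preserve hopficity.
\end{mainthm}

Alongside the Main Theorem we prove that:
\begin{itemize}
\item
every non-trivial finite group is the quotient of some non-hopfian group by a hopfian normal subgroup;
\item
a finite group preserves hopficity if, in each of its non-abelian quotients, the centre lies in the Frattini subgroup; and
\item
a non-abelian, directly indecomposable finite group $B$ does not preserve hopficity if, for some prime $p$, there is a homomorphism $B\to\ZZ_p$ whose restriction to the centre is non-trivial and invariant under $\Aut B$.
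Such groups can have odd order.
\end{itemize}

Our groups are built along a doubly infinite line whose two halves are decorated differently, so that a shift of the line loses information.
This idea comes from the non-hopfian act in \cite[Section 5]{MR} and the graphs in \cite[Section 4]{CM}; the latter also show how a local change can block the shift.
Encoding a graph in a group of class $2$ is an idea familiar from Mekler \cite{Mekler}.
The further ingredient needed for direct products is that a finite direct factor cannot always be cancelled from an epimorphism, even between finite groups.
As a result the line can be shifted in $A\times B$, although not in $A$.

Section \ref{sec_first} deals with the first item above.
The hopfian group $A$ is constructed in Section \ref{sec_forms}, and the second item is proved in Section \ref{sec_cancel}; these two sections do not depend on Section \ref{sec_first}.
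We deduce the Main Theorem in Section \ref{sec_proof}, prove the third item in Section \ref{sec_family}, and end with some remarks and questions.

Maps are written on the left, and $\bigoplus$ denotes the restricted direct product.
We write $Z(G)$ and $\Phi(G)$ for the centre and the Frattini subgroup of $G$.

\section{A first example}
\label{sec_first}

Here we show that hopficity can be destroyed by an extension with any prescribed non-trivial finite quotient.
The construction will be used again in Section \ref{sec_family}.

Let $T$ be a group of finite exponent $e$.
A \emph{mark} on $T$ consists of a finite transitive $T$-set $\Omega$ and a finite non-abelian simple group $S$ whose exponent does not divide $e$.
The isomorphism type of $S$ is the \emph{colour} of the mark; large alternating groups supply as many colours as we please.
Given a family of marks $(\Omega_i,S_i)$, $i\in I$, form
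\[
M=\bigoplus_{i\in I}S_i^{\Omega_i},\qquad W=M\rtimes T,
\]
where $T$ acts by permuting coordinates.
Let $N_i$ be the kernel of the action of $T$ on $\Omega_i$.

For a surjective endomorphism $\psi$ of $T$, call the mark $i$ a \emph{pullback} of the mark $j$ along $\psi$ if they have the same colour and there is a bijection $\beta:\Omega_i\to\Omega_j$ with $\beta(t\omega)=\psi(t)\beta(\omega)$ for all $t\in T$, $\omega\in\Omega_i$.
Note that then $N_i=\psi^{-1}(N_j)$.

\begin{lemma}
\label{marks}
\begin{enumerate}
\item
Every surjective endomorphism $\phi$ of $W$ induces a surjective endomorphism $\psi$ of $T=W/M$, and an injection $j\mapsto j^*$ of $I$ into itself such that $j^*$ is a pullback of $j$ along $\psi$.
If this injection is onto and $\psi$ is injective, then $\phi$ is injective.
\item
Suppose that $\psi$ is a surjective endomorphism of $T$, and that $j\mapsto j^*$ is an injection of $I$ into itself such that $j^*$ is a pullback of $j$ along $\psi$.
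If this injection is not onto, then $W$ is not hopfian.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega$ be the disjoint union of the $\Omega_i$.
It indexes the simple direct factors $S_\omega$ of $M$.

(i) The subgroup generated by the $e$th powers in $W$ is $M$, so $\phi(M)=M$ and $\psi$ is defined.
Each $S_\omega$ is either killed by $\phi$, or mapped isomorphically onto a simple normal subgroup of $M$, that is, onto one of the factors.
Every factor is the image of at least one factor, because $\phi(M)=M$, and of at most one, because distinct factors commute.
So there is an injection $\iota:\Omega\to\Omega$ with $\phi(S_{\iota(\omega)})=S_\omega$.
Since $M$ normalises every factor, we have
\begin{equation}
\label{eq_iota}
\iota(\psi(t)\omega)=t\,\iota(\omega)\qquad(t\in T,\ \omega\in\Omega).
\end{equation}
As $\psi$ is onto, $\iota$ maps each orbit $\Omega_j$ onto an orbit $\Omega_{j^*}$, and $j^*$ is a pullback of $j$.
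If $\iota$ is onto then $\phi$ is injective on $M$, and the last assertion follows.

(ii) The data give a colour-preserving, non-surjective injection $\iota:\Omega\to\Omega$ satisfying \eqref{eq_iota}.
Viewing the elements $m\in M$ as functions on $\Omega$, we obtain a surjective, non-injective endomorphism $mt\mapsto(m\circ\iota)\psi(t)$ of $W$.
\end{proof}

\begin{prop}
\label{anyquotient}
For every non-trivial finite group $F$ there is a countable non-hopfian group $G$ with a hopfian normal subgroup $H$ such that $G/H\cong F$.
\end{prop}

\begin{proof}
Let $T=\bigoplus_{n\in\ZZ}F_n$, where $F_n\cong F$.
Take a red mark $F_n\times F_{n+1}$ for every $n\in\ZZ$, and a blue mark $F_n$ for every $n\leq0$, with $T$ acting by left multiplication.
Let
\[
G=M\rtimes T,\qquad T_0=\bigoplus_{n\neq1}F_n,\qquad H=M\rtimes T_0.
\]

\textit{$G$ is not hopfian.}
Along the automorphism of $T$ which moves each $F_{n-1}$ to $F_n$, the mark of either colour at $n-1$ is a pullback of the one at $n$.
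The blue mark at $0$ is left over, so Lemma \ref{marks}(ii) applies.
\medskip

\textit{$H$ is hopfian.}
Under $T_0$, the red marks at $0$ and $1$ break up into finitely many copies of $F_0$ and $F_2$; call these the \emph{short} marks.
All other marks remain transitive.
Thus $H$ is obtained from a family of marks on $T_0$, and we may apply Lemma \ref{marks}(i) to a surjective endomorphism $\phi$ of $H$.

Join two marks $i,j$ by an edge if $N_iN_j\neq T_0$, that is, if some $F_n$ ($n\neq1$) acts non-trivially on both.
This gives a locally finite graph in which every vertex is at finite distance from a short mark.
The injection $j\mapsto j^*$ preserves edges, since $N_{j^*}=\psi^{-1}(N_j)$ and $\psi$ is onto.
It also preserves the set of short marks, which are the red marks of size $|F|$.
Hence, for every $r$, it permutes the finitely many vertices within distance $r$ of that set, and so it is onto.
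Therefore $\ker\psi\leq\bigcap_iN_i=1$, and $\phi$ is injective.
\end{proof}

\section{Quadratic forms and endomorphisms}
\label{sec_forms}

We recall the standard passage from quadratic forms to groups.
Let $V$ be a vector space over $\FF_2$ with a basis $(e_\xi)$, indexed by the corresponding coordinate functions $\xi$, which we call \emph{variables}.
Take a family of quadratic forms on $V$, each involving finitely many variables, such that each variable occurs in finitely many of them.
They are the coordinates of a map $q:V\to U$, where $U$ is a vector space with one basis vector for each form.
Replacing each monomial $\xi\eta$ by $\xi(v_1)\eta(v_2)$ gives a bilinear map $b:V\times V\to U$ with $b(v,v)=q(v)$.
Let $\Gamma(q)$ be the set $V\times U$ with the multiplication
\[
(v_1,u_1)(v_2,u_2)=(v_1+v_2,\ u_1+u_2+b(v_1,v_2)).
\]
This is a central extension of $U$ by $V$ in which $(v,u)^2=(0,q(v))$, so it has class at most $2$ and exponent dividing $4$.
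It is residually finite: we obtain enough finite quotients by retaining finitely many forms, and finitely many variables including those that occur in them.
Putting together two families in disjoint sets of variables gives the direct product of the two groups.

\begin{lemma}
\label{pairs}
Let $q:V\to U$ and $\tilde q:\tilde V\to\tilde U$ be as above, and suppose that $q(V)$ spans $U$.
Every homomorphism $\Gamma(q)\to\Gamma(\tilde q)$ induces linear maps $f:V\to\tilde V$ and $g:U\to\tilde U$ with $\tilde qf=gq$.
Every such pair of linear maps is induced by a homomorphism.
\end{lemma}

\begin{proof}
The first assertion holds because $U$ is generated by squares, and $q,\tilde q$ are the squaring maps.
Conversely, if $\tilde qf=gq$ then $d(v_1,v_2)=\tilde b(fv_1,fv_2)+gb(v_1,v_2)$ is alternating and bilinear.
Order the variables, and let $\kappa(v)=\sum_{\xi<\eta}\xi(v)\eta(v)d(e_\xi,e_\eta)$.
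Then $\kappa(v_1+v_2)=\kappa(v_1)+\kappa(v_2)+d(v_1,v_2)$, and so $(v,u)\mapsto(fv,gu+\kappa(v))$ is a homomorphism.
\end{proof}

Now take the variables $w_n,x_n,y_n,z_n$ ($n\in\ZZ$), and for every $n\in\ZZ$ write
\[
c_n=w_{n-1}w_{n+1},\qquad P_n=x_ny_n+z_n^2.
\]
Let $A=\Gamma(q)$, where the coordinates of $q$ are the following \emph{defining forms}:
\begin{equation}
\label{eq_forms}
\begin{aligned}
&E_n=w_nw_{n+1}&&(n\in\ZZ),\\
&P_n\ \text{ and }\ Q_n=z_n^2+c_n&&(n\leq0),\\
&R_n=P_n+c_n&&(n\geq1).
\end{aligned}
\end{equation}
Each of the monomials $w_nw_{n+1}$, $x_ny_n$, $c_n$ occurs in exactly one defining form, and each defining form contains such a monomial.
Consequently every basis vector of $U$ can be written as $q(e_\xi+e_\eta)+q(e_\xi)+q(e_\eta)$, and $q(V)$ spans $U$.

\begin{thm}
\label{Ahopf}
The group $A$ is hopfian.
\end{thm}

\begin{proof}
We first fix some terminology.
Every quadratic form $F$ on $V$ is, in a unique way, a possibly infinite sum of monomials.
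Its \emph{mixed part} is the sum of those that are not squares.
The mixed part determines, and is determined by, the polar form $F(v_1+v_2)+F(v_1)+F(v_2)$.
The \emph{radical} and the \emph{rank} of $F$ are those of its polar form.
Let $N(F)$ be the set of zeros of $F$ in its radical.
If $\ell_1,\ell_2,\ell_3$ are independent linear forms, then $F=\ell_1\ell_2+\ell_3^2$ has rank $2$, and $N(F)$ is their common kernel.

Let $\cS$ be the set of all finite or infinite sums of defining forms, that is, of all compositions of $q$ with linear forms on $U$.
By the remark after \eqref{eq_forms}, the summands of a member of $\cS$ can be read off from its mixed part.

Let $\phi$ be a surjective endomorphism of $A$, and let $f,g$ be given by Lemma \ref{pairs}.
For a function $F$ on $V$ write $F'=F\circ f$.
From $qf=gq$ we see that $F\in\cS$ implies $F'\in\cS$.
Since $f$ is onto, the linear forms $w_n',x_n',y_n',z_n'$ ($n\in\ZZ$) are independent.

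\begin{claim}
\label{cl_products}
If $\ell_1,\ell_2$ are independent linear forms and $\ell_1\ell_2\in\cS$, then $\{\ell_1,\ell_2\}$ equals $\{w_n,w_{n+1}\}$ or $\{w_n,w_{n-1}+w_{n+1}\}$ for some $n$.
\end{claim}

\begin{proof}
The form $F=\ell_1\ell_2$ has rank $2$ and vanishes on its radical.
The vector $e_{z_n}$ lies in the radical of every member of $\cS$, so $z_n^2$ does not occur in $F$.
Thus no $R_n$ is a summand of $F$, and $P_n$ is a summand if and only if $Q_n$ is.
If both were, $F$ would contain $x_ny_n$ and $c_n$, and would have rank at least $4$.
Hence $F=\sum_{n\in I}E_n$ for a non-empty set $I$.
If $n,m\in I$ with $m\geq n+2$, then the restriction of $F$ to the span of $e_{w_n},e_{w_{n+1}},e_{w_m},e_{w_{m+1}}$ has rank $4$.
So $I$ is of the form $\{n\}$ or $\{n-1,n\}$, and $F$ is $w_nw_{n+1}$ or $w_n(w_{n-1}+w_{n+1})$.
Finally, $F$ determines $\{\ell_1,\ell_2\}$, since these are the only linear forms which equal $1$ wherever $F$ does.
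\end{proof}

\begin{claim}
\label{cl_shift}
There exists $k\geq0$ such that $w_n'=w_{n-k}$ for all $n$, and $z_n'=z_{n-k}$ for all $n\leq0$.
\end{claim}

\begin{proof}
Each pair $\{w_n',w_{n+1}'\}$ is among those listed in Claim \ref{cl_products}.
A form $w_{m-1}+w_{m+1}$ belongs to only one listed pair, whereas $w_n'$ belongs to at least two.
Hence $w_n'=w_{\rho(n)}$, where $\rho$ is injective and $|\rho(n+1)-\rho(n)|=1$.
So $\rho$ is a translation or a reflection of $\ZZ$, and in either case $c_n'=c_{\rho(n)}$.

For $n\leq0$ the form $Q_n'=(z_n')^2+c_{\rho(n)}$ lies in $\cS$ and has mixed part $c_{\rho(n)}$.
Therefore $\rho(n)\leq0$ and $Q_n'=Q_{\rho(n)}$, whence $z_n'=z_{\rho(n)}$.
Since $\rho$ maps the set of non-positive integers into itself, $\rho(n)=n-k$ with $k\geq0$.
\end{proof}

For $I\subseteq\ZZ$ let $V_I$ be the span of $e_{x_n},e_{y_n},e_{z_n}$ ($n\in I$).
The subspace $V_\ZZ$ is the common kernel of the $w_n$, so Claim \ref{cl_shift} gives $f^{-1}(V_\ZZ)=V_\ZZ$, and hence $f(V_\ZZ)=V_\ZZ$.
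Put $J=\{1,\dots,k\}$, which is empty if $k=0$.

\begin{claim}
\label{cl_blocks}
For $n\notin J$ we have $P_n'=P_{n-k}$.
For $n\in J$ there exists $\sigma(n)\in\ZZ$ such that
\begin{equation}
\label{eq_middle}
P_n'=x_{\sigma(n)}y_{\sigma(n)}+z_{\sigma(n)}^2+z_{n-k}^2.
\end{equation}
\end{claim}

\begin{proof}
Either $P_n'$ or $P_n'+c_{n-k}$ lies in $\cS$.
So the mixed part of $P_n'$ is $\sum_{m\in I}x_my_m+F_0$, where $F_0$ involves only the variables $w_i$.
The polar form of $P_n$ is non-zero on $V_\ZZ=f(V_\ZZ)$, hence so is that of $P_n'$, and $I\neq\emptyset$.
As $P_n'$ has rank $2$, its mixed part must be a single monomial $x_my_m$.

If $n\leq0$ then $P_n'\in\cS$, and so $P_n'=P_m$.
The form $z_{n-k}=z_n'$ vanishes on $N(P_n')=N(P_m)$, which forces $m=n-k$.

If $n\geq1$ then $R_n'=P_n'+c_{n-k}$ is a member of $\cS$ with mixed part $x_my_m+c_{n-k}$.
For $n>k$ the monomial $c_{n-k}$ shows that $R_{n-k}$ is a summand, so $m=n-k$ and $R_n'=R_{n-k}$.
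For $n\in J$ we cannot have $m\geq1$, as then $R_m$ would be a summand and $c_m$ would occur.
So $R_n'=P_m+Q_{n-k}$, which is \eqref{eq_middle} with $\sigma(n)=m$.
\end{proof}

We have $V_I=V_\ZZ\cap\bigcap_{n\notin I}N(P_n)$ for every $I$, and $f^{-1}(N(P_n))=N(P_n')$ for every $n$.
Claim \ref{cl_blocks} therefore gives
\[
f^{-1}(V_J)=V_{J-k}.
\]
Both $V_J$ and $V_{J-k}$ have dimension $3k$, and $f$ is onto, so $f$ maps $V_{J-k}$ bijectively onto $V_J$.
Since $\ker f\leq V_{J-k}$, it follows that $f$ is injective.

\begin{claim}
\label{cl_zero}
We have $k=0$.
\end{claim}

\begin{proof}
For $n\in J$ the polar form of $P_n$ is non-zero on $V_J$, so that of $P_n'$ is non-zero on $V_{J-k}$.
Hence $\sigma(n)\in J-k$.
Let $v=\sum_{m\in J-k}e_{z_m}$.
By \eqref{eq_middle}, for every $n\in J$ the vector $v$ lies in the radical of $P_n'$, and $P_n'(v)=1+1=0$.
Thus $f(v)\in V_J\cap\bigcap_{n\in J}N(P_n)=\{0\}$.
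As $f$ is injective, $v=0$, and $J$ is empty.
\end{proof}

By Claims \ref{cl_shift}--\ref{cl_zero} we have $F'=F$ for every defining form $F$.
So $gq=qf=q$, and $g$ is the identity because $q(V)$ spans $U$.
Both $f$ and $g$ are injective, and hence so is $\phi$.
\end{proof}

\section{Cancelling a finite direct factor}
\label{sec_cancel}

We now turn to a positive result, which will show that our example is the smallest possible.
Call a subgroup $H$ of $G$ a \emph{central factor} if $G=C_G(H)H$.
We need the following version of Fitting's lemma.

\begin{lemma}
\label{fitting}
Let $\delta$ be an endomorphism of a finite group $G$ whose image is a central factor, and let $\varepsilon=\delta^n$ $(n\geq1)$ be idempotent.
Then $G=\ker\varepsilon\times\varepsilon(G)$.
In particular, if $G$ is directly indecomposable, then either $\delta$ is an automorphism or $\delta^n(G)=1$.
\end{lemma}

\begin{proof}
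With $C=C_G(\delta(G))$ we have $G=C\,\delta(C)\cdots\delta^{n-1}(C)\,\varepsilon(G)$.
All the factors except the last centralise $\varepsilon(G)$, so the retract $\varepsilon(G)$ is normal.
\end{proof}

The next theorem includes Hirshon's result \cite{H69} that finite abelian groups preserve hopficity, and it overlaps with his sufficient conditions in \cite{H69,H72}.

\begin{thm}
\label{cancel}
Let $B$ be a finite group such that $Z(Q)\leq\Phi(Q)$ for every non-abelian quotient $Q$ of $B$.
Then for any groups $X,Y$ and any epimorphism $\phi:X\times B\to Y\times B$ there is an epimorphism $X\to Y$ whose kernel contains $X\cap\ker\phi$.
Consequently $B$ preserves hopficity.
\end{thm}

\begin{proof}
We use induction on $|B|$.
The hypothesis passes to quotients, and direct factors can be cancelled one at a time, so we may assume that $B$ is non-trivial and directly indecomposable.
Write
\[
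\phi(x,b)=(\alpha(x)\gamma(b),\ \beta(x)\delta(b)),
\]
where $\alpha,\beta,\gamma,\delta$ are homomorphisms, and let $Q=\gamma(B)$.
Then $Y=\alpha(X)Q$ and $B=\beta(X)\delta(B)$, and in each product the two factors centralise each other.
Also $X\cap\ker\phi=\ker\alpha\cap\ker\beta$, and every map constructed below visibly kills this subgroup.

If $\delta$ is an automorphism, then $\phi(B)$ is a normal complement to $Y$ in $Y\times B$, and $\phi$ induces an epimorphism $X\to(Y\times B)/\phi(B)\cong Y$.
So by Lemma \ref{fitting} we may assume that $\delta^n(B)=1$ for some $n\geq1$.
\medskip

\textit{Case 1: $B$ is abelian.}
Then $B$ is a cyclic $p$-group.
As $\delta(B)\neq B$, there is $x\in X$ such that $b=\beta(x)$ generates $B$.
The subgroup $\alpha(\ker\beta)$ is normal in $Y$, and the quotient $D$ is generated by the images of $\alpha(x)$ and $\gamma(b)$.
Now $\phi$ induces an epimorphism from $(X/\ker\beta)\times B\cong B\times B$ onto $D\times B$, so $D$ is a cyclic $p$-group.
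Hence $D$ is generated by the image of $\alpha(x)$ or by that of $\alpha(x)\gamma(b)$.
Accordingly, either $\alpha$ or the homomorphism $t\mapsto\alpha(t)\,\gamma\beta(t)$ maps $X$ onto $Y$.
\medskip

\textit{Case 2: $B$ is not abelian, but $Q$ is.}
Then $\phi$ induces an epimorphism $X\times(B/[B,B])\to Y\times(B/[B,B])$, and the inductive hypothesis applies.
\medskip

\textit{Case 3: $Q$ is not abelian.}
The subgroups $\delta^i\beta(X)$ ($i\geq0$) centralise one another, so
\[
\tilde\beta(x)=\beta(x)\cdot\delta\beta(x)\cdots\delta^{n-1}\beta(x),\qquad
\psi(x)=\alpha(x)\cdot\gamma\tilde\beta(x)
\]
define homomorphisms $\tilde\beta:X\to B$ and $\psi:X\to Y$.
We show that $\psi$ is onto.
Given $y\in Y$, choose pairs $(x_i,b_i)$ successively so that
\[
\phi(x_0,b_0)=(y,1),\qquad\phi(x_i,b_i)=(1,b_{i-1})\quad(1\leq i\leq n).
\]
Put $x=x_0\cdots x_n$ and $c=b_0\cdots b_{n-1}$.
Then $\phi(x,cb_n)=(y,c)$, that is, $y=\alpha(x)\gamma(c)\gamma(b_n)$ and $c=\beta(x)\delta(c)\delta(b_n)$.
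Substituting the second equation into itself repeatedly, and the result into the first, yields
\begin{equation}
\label{eq_y}
y=\psi(x)\cdot\gamma\delta^{n-1}(b_n)\cdots\gamma\delta(b_n)\cdot\gamma(b_n).
\end{equation}

We prove by induction on $j$ that $\gamma\delta^j(b_i)\in Z(Q)$ for $0\leq j<i\leq n$.
For $j=0$ this holds because $\gamma(b_i)=\alpha(x_i)^{-1}$.
Let $j\geq1$.
From $\delta(b_i)=\beta(x_i)^{-1}b_{i-1}$ we obtain
\[
\gamma\delta^j(b_i)=\gamma\delta^{j-1}\beta(x_i)^{-1}\cdot\gamma\delta^{j-1}(b_{i-1}).
\]
Both factors on the right centralise $\gamma\delta^j(B)$, the second one by induction.
The element on the left also centralises $\gamma\delta^l\beta(X)$ for every $l<j$.
These subgroups and $\gamma\delta^j(B)$ together generate $Q$, which completes the induction.

Now \eqref{eq_y} gives $Y=\psi(X)Z(Q)$, and hence $Q=(\psi(X)\cap Q)Z(Q)$.
Since $Z(Q)\leq\Phi(Q)$, we conclude that $Q\leq\psi(X)$, and so $\psi(X)=Y$.
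\medskip

For the last assertion, let $\phi$ be a surjective, non-injective endomorphism of $X\times B$.
The kernels of its powers increase strictly, so some $\ker\phi^m$ has more than $|B|$ elements, and therefore meets $X$ non-trivially.
The first assertion, applied to $\phi^m$, shows that $X$ is not hopfian.
\end{proof}

\section{Proof of the Main Theorem}
\label{sec_proof}

Let $A$ be the group defined by \eqref{eq_forms}.
It is countable and residually finite, has class $2$ and exponent $4$, and is hopfian by Theorem \ref{Ahopf}.

Take three new variables $x,y,z$, and let $B=\Gamma(P)$, where $P=xy+z^2$.
The subgroup $z=0$ of $B$ is dihedral of order $8$, and $(e_z,0)$ is central of order $4$, so $B\cong\ZZ_4\circ D_8$.
We have $A\times B=\Gamma(\tilde q)$, where $\tilde q:\tilde V\to\tilde U$ consists of the forms \eqref{eq_forms} together with $P$.
Writing $F'=F\circ f$ as before, define a linear map $f:\tilde V\to\tilde V$ by
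\begin{align*}
w_n'&=w_{n-1}&&(n\in\ZZ),\\
(x_n',y_n',z_n')&=(x_{n-1},y_{n-1},z_{n-1})&&(n\neq1),\\
(x_1',y_1',z_1')&=(x,y,z+z_0),\\
(x',y',z')&=(x_0,y_0,z_0).
\end{align*}
This is a permutation of the coordinates combined with one transvection, so it is bijective.
Its effect on the defining forms is as follows:
\begin{gather*}
E_n'=E_{n-1}\quad(n\in\ZZ),\qquad P_n'=P_{n-1},\ \ Q_n'=Q_{n-1}\quad(n\leq0),\\
R_n'=R_{n-1}\quad(n\geq2),\qquad R_1'=P+Q_0,\qquad P'=P_0.
\end{gather*}
Read as equations between coordinates on $\tilde U$, these define a linear map $g$ with $\tilde qf=g\tilde q$.
Every defining form appears exactly once on the right-hand sides.
So $g$ is onto, and its kernel is spanned by the sum of the basis vectors belonging to $P$ and $Q_0$.
By Lemma \ref{pairs}, the group $A\times B$ has a surjective endomorphism with kernel of order $2$.

It remains to consider the other groups of order at most $16$.
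A direct product of two groups that preserve hopficity clearly does so too.
The directly indecomposable groups of order at most $16$, apart from $\ZZ_4\circ D_8$, are cyclic groups, $2$-generator $2$-groups, and
\[
D_6,\quad D_{10},\quad D_{14},\quad A_4,\quad\ZZ_3\rtimes\ZZ_4.
\]
In a non-abelian $2$-generator $2$-group the centre lies in the Frattini subgroup, since otherwise a central element would belong to a generating pair.
The non-abelian quotients of the five displayed groups have trivial centre, except for $\ZZ_3\rtimes\ZZ_4$, whose centre equals its Frattini subgroup.
So Theorem \ref{cancel} applies in every case, and the proof is complete.

\section{A concluding family of examples}
\label{sec_family}

The group $\ZZ_4\circ D_8$ is far from being an isolated exception, as the following partial converse to Theorem \ref{cancel} shows.
We write $\ZZ_p$ additively.

\begin{thm}
\label{general}
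Let $B$ be a non-abelian, directly indecomposable finite group with centre $Z$, and let $p$ be a prime.
Suppose there is a homomorphism $h:B\to\ZZ_p$ such that $h(Z)\neq0$, and $h(\theta(z))=h(z)$ for all $z\in Z$ and $\theta\in\Aut B$.
Then $B$ does not preserve hopficity.
\end{thm}

Fix such $B$ and $h$.
For $b=(b_1,\dots,b_k)\in B^k$ write $h_k(b)=h(b_1)+\dots+h(b_k)$.
We shall use the Krull--Remak--Schmidt theorem \cite[3.3.8]{Robinson}: given two decompositions of a finite group into indecomposable direct factors, some central automorphism carries the factors of the first, in a suitable order, onto those of the second.

\begin{lemma}
\label{invariant}
\begin{enumerate}
\item
If $\Theta$ is an endomorphism of $B^k$ with $\Theta(B^k)Z^k=B^k$, then $\Theta$ is an automorphism.
\item
If $\eta:B\to Z$ is a homomorphism, then $h\eta(Z)=0$.
\item
If $\Theta\in\Aut(B^k)$ and $z\in Z^k$, then $h_k(\Theta(z))=h_k(z)$.
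\end{enumerate}
\end{lemma}

\begin{proof}
(i) The hypothesis implies that $\Theta(Z^k)\leq Z^k$, and so it is inherited by an idempotent power $\varepsilon$ of $\Theta$.
By Lemma \ref{fitting}, $\ker\varepsilon$ is then an abelian direct factor of $B^k$, and it is trivial by the Krull--Remak--Schmidt theorem.

(ii) By (i), the map $b\mapsto b\eta(b)$ is an automorphism, so $h(z\eta(z))=h(z)$ for $z\in Z$.

(iii) By the Krull--Remak--Schmidt theorem, $\Theta$ is a composite of a permutation of the factors, automorphisms of the individual factors, and a map $b\mapsto b\eta(b)$ with $\eta:B^k\to Z^k$ a homomorphism.
Each of these preserves $h_k$ on $Z^k$, the last one by (ii).
\end{proof}

We now describe the building blocks.
Let $Z_0=Z\cap\ker h$.
This group is non-trivial, since otherwise $B=Z\times\ker h$.
Choose a finite perfect group $C$ with centre $Z_0$ which is generated by its $|B|$th powers.
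For instance, decompose $Z_0$ into non-trivial cyclic groups, and for each factor $\ZZ_m$ let $C$ have a direct factor $\mathrm{SL}_m(\ell)$, where $\ell>|B|$ is a prime congruent to $1$ modulo $m$.
Let
\[
L=\{(z,b)\in Z\times B\st h(z)+h(b)=0\}.
\]
The projection $L\to B$ is onto, and we identify its kernel $Z_0\times1$ with $Z_0$.
Form the central products
\[
X=C\circ L,\qquad Y=C\circ B,
\]
amalgamating $Z_0$ in each.
Both map naturally onto $D=C/Z_0$, with kernels $L$ and $B$ respectively.
The formula
\[
\tau(c\,(z,b),\ \tilde b)=(c\,z\tilde b,\ b)\qquad(c\in C,\ (z,b)\in L,\ \tilde b\in B)
\]
defines an epimorphism $\tau:X\times B\to Y\times B$, which is compatible with the maps from the first factors to $D$.

Let $T=\bigoplus_{n\in\ZZ}K_n$, where $K_n=X$ for $n\leq0$ and $K_n=Y$ for $n\geq1$.
Let $\pi_n:T\to K_n$ and $\mu_n:T\to K_n\to D$ be the natural maps.
Equip $T$ with the following marks:
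\begin{itemize}
\item
for $n\in\ZZ$, a red mark $D$ with the action $t\cdot d=\mu_n(t)d$;
\item
for $n\in\ZZ$, a green mark $D$ with the action $t\cdot d=\mu_n(t)\,d\,\mu_{n+1}(t)^{-1}$;
\item
for $n\leq0$, a blue mark $K_n$ with the action $t\cdot x=\pi_n(t)x$.
\end{itemize}
Let $W=M\rtimes T$ be the resulting group, as in Section \ref{sec_first}.

\begin{proof}[Proof of Theorem \ref{general}]
\textit{$W\times B$ is not hopfian.}
This group is obtained from the same marks on $T\times B$, with $B$ acting trivially.
Define a surjective endomorphism of $T\times B$ by mapping $K_{n-1}$ identically onto $K_n$ for $n\neq1$, and $K_0\times B$ onto $K_1\times B$ by $\tau$.
Every mark at $n$ has the mark of the same colour at $n-1$ as a pullback.
The blue mark at $0$ is left over, and Lemma \ref{marks}(ii) applies.
\medskip

\textit{$W$ is hopfian.}
Let $\phi$ be a surjective endomorphism of $W$, and let $\psi$ and $j\mapsto j^*$ be given by Lemma \ref{marks}(i).
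The red marks show that $\mu_n\psi=\alpha_n\mu_{\rho(n)}$, where $\alpha_n\in\Aut D$ and $\rho$ is injective.
On the pullback of the green mark at $n$, precisely the factors $K_{\rho(n)}$ and $K_{\rho(n+1)}$ act non-trivially, so $|\rho(n+1)-\rho(n)|=1$.
For $n\leq0$ the blue marks give $\ker(\pi_n\psi)=\ker\pi_m$ for some $m\leq0$.
This subgroup lies in $\ker(\mu_n\psi)=\ker\mu_{\rho(n)}$, so $m=\rho(n)$.
It follows that $\rho(n)=n-k$ for some $k\geq0$, and that $j\mapsto j^*$ moves every mark from $n$ to $n-k$.
It suffices to prove that $k=0$ and that $\psi$ is injective.

The green mark at $n$ provides a bijection $\beta:D\to D$ with
\[
\beta(adb^{-1})=\alpha_n(a)\,\beta(d)\,\alpha_{n+1}(b)^{-1}\qquad(a,b,d\in D).
\]
Taking $d=1$ and $a=b$, we see that all the $\alpha_n$ have the same image in the finite group $\Out D$.
Replacing $\phi$ by a power, which does not affect injectivity, we may assume that they are all inner.
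Next, follow $\psi$ by an automorphism of $T$ which conjugates each $K_n$ by a suitable element of $C$.
We keep the name $\psi$ for the composite; it has the same kernel, and satisfies
\begin{equation}
\label{eq_normal}
\mu_n\psi=\mu_{n-k}\quad(n\in\ZZ),\qquad\ker(\pi_n\psi)=\ker\pi_{n-k}\quad(n\leq0).
\end{equation}

Consider the copy of $C$ in $K_m$, and recall that it is generated by its $|B|$th powers.
For $n\neq m+k$ its image under $\pi_n\psi$ lies in $L$ or $B$, and hence is trivial.
For $n=m+k$ its image lies in $C$, since the exponent of $K_n/C$ divides $|B|$.
The resulting endomorphism of $C$ is the identity modulo the centre, and so is the identity because $C$ is perfect.
In particular, $\psi$ maps the copy of $Z_0$ in $K_m$ identically onto the copy in $K_{m+k}$.

For $j\geq1$ let $H_j$ be the kernel of $K_{j-k}\to D$, so that $H_j=L$ for $j\leq k$ and $H_j=B$ for $j>k$.
Let $B_i$ be the copy of $B$ in $K_i$ ($i\geq1$).
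By \eqref{eq_normal}, the full preimage of $\bigoplus B_i$ under $\psi$ is $\bigoplus H_j$.
So $\psi$ restricts to an epimorphism
\[
\chi:\bigoplus_{j\geq1}H_j\longrightarrow\bigoplus_{i\geq1}B_i
\]
with $\ker\chi=\ker\psi$.
Each component $\chi_{ij}:H_j\to B_i$ has a central factor as its image, and $\chi$ is the identity on $\bigoplus Z_0$.

Let $j>k$ and $i\neq j$.
As $\chi_{jj}$ fixes $Z_0\neq1$, it is an automorphism by Lemma \ref{fitting}.
Hence $\chi_{ji}$ has central image.
So does $\chi_{ij}$: the projection of $\chi(H_j)$ to $B_i\times B_j$ is a normal subgroup which meets $B_i$ trivially, and therefore centralises it.

The components with $i,j\leq k$ form a homomorphism $L^k\to B^k$ which is the identity on $Z_0^k$.
Since $L^k/Z_0^k\cong B^k$, it has the form $(z,b)\mapsto z\,\Theta(b)$, where $\Theta$ is an endomorphism of $B^k$.
All other components into $B_1,\dots,B_k$ are central, so $\Theta(B^k)Z^k=B^k$, and $\Theta$ is an automorphism by Lemma \ref{invariant}(i).

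Now let $s=((z,b),s_{k+1},s_{k+2},\dots)$, with $(z,b)\in L^k$, be any element such that $\chi(s)$ is central.
Working modulo the centre, we see from the last two paragraphs that $b\in Z^k$, and that $s_j\in Z$ for all $j>k$.
Lemma \ref{invariant}(ii), (iii) and the definition of $L$ then give
\[
\sum_{i=1}^kh(\chi(s)_i)=h_k(z)+h_k(\Theta(b))=h_k(z)+h_k(b)=0.
\]
As $\chi$ is onto and $h(Z)\neq0$, this forces $k=0$.
Finally, if $\chi(s)=1$ then every $s_j$ is central, and $0=h(\chi(s)_j)=h(\chi_{jj}(s_j))=h(s_j)$ by the same lemma.
So $s$ lies in $\bigoplus Z_0$, on which $\chi$ is the identity, and $s=1$.
Thus $\psi$ is injective, as required.
\end{proof}

For example, the theorem applies to every non-abelian, directly indecomposable finite $p$-group $B$ for which $\Aut B$ is a $p$-group and $Z(B)\not\leq\Phi(B)$.
Indeed, the restrictions to $Z(B)$ of the homomorphisms $B\to\ZZ_p$ then form a non-zero vector space over $\FF_p$, in which $\Aut B$ must fix a non-zero vector.
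Here is an explicit example for each prime; it has odd order when $p$ is odd.

\begin{example}
Let $P$ be the group of order $p^4$ given by
\[
P=\langle x,y,z\:|\:x^p=y^p=z^{p^2}=[x,z]=[y,z]=1,\ [x,y]=z^p\rangle.
\]
Choose distinct primes $r,s\equiv1\pmod p$, and let $B=(\ZZ_r\times\ZZ_s)\rtimes P$.
Here $x$ acts non-trivially on $\ZZ_r$ only, $y$ acts non-trivially on $\ZZ_s$ only, and $z$ acts trivially.
Then $Z(B)=\langle z\rangle$.
Since $P$ has cyclic centre, in any decomposition of $B$ into two direct factors one factor has order prime to $p$.
That factor lies in $\ZZ_r\times\ZZ_s$, so it is abelian, hence central, hence trivial.
Thus $B$ is directly indecomposable.

An automorphism $\theta$ of $B$ preserves $\ZZ_r$ and $\ZZ_s$.
Their automorphism groups are abelian, so $b$ and $\theta(b)$ act on them in the same way for every $b\in B$.
Hence the automorphism induced on $P$ fixes $x$ and $y$ modulo $\langle z\rangle$, and so it fixes $[x,y]=z^p$.
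Therefore $\theta(z)=z^a$ with $a\equiv1\pmod p$.
Theorem \ref{general} applies, with $h$ sending $z$ to $1$ and killing $x$, $y$, $\ZZ_r$ and $\ZZ_s$.
\end{example}

\section{Concluding remarks}
\label{sec_remarks}

The group $A$ in the Main Theorem cannot be taken to be finitely generated, by \cite{H69}, nor abelian, by \cite{H70}.
Note also that $A\times D_8$ is a hopfian subgroup of index $2$ in the non-hopfian group $A\times(\ZZ_4\circ D_8)$.

Direct factors of hopfian groups are hopfian, so a finite group preserves hopficity if and only if its indecomposable direct factors do.
Theorems \ref{cancel} and \ref{general} do not cover all indecomposable groups, and we leave the following question open:
\textit{Which finite groups preserve hopficity, and can this be decided from the multiplication table?}
Our examples are all torsion groups, which prompts a second question:
\textit{Must a torsion-free nilpotent group with a hopfian subgroup of finite index be hopfian?}

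We end by isolating the fact about finite groups that lies behind the Main Theorem.

\begin{example}
In the variables $u,v,x,y,z$, let
\[
X=\Gamma(xy+z^2,\ z^2+uv),\qquad Y=\Gamma(xy+z^2+uv).
\]
These groups have orders $128$ and $64$.
Let $B=\Gamma(\bar x\bar y+\bar z^2)\cong\ZZ_4\circ D_8$.
The substitution
\[
(x,y,z)\mapsto(\bar x,\bar y,\bar z+z),\qquad(\bar x,\bar y,\bar z)\mapsto(x,y,z),
\]
with $u,v$ fixed, gives an epimorphism $X\times B\to Y\times B$ by Lemma \ref{pairs}.
However, there is no epimorphism $X\to Y$.
For such a map would give an invertible substitution carrying $F=xy+z^2+uv$ to one of $xy+z^2$, $z^2+uv$ and $xy+uv$.
This is impossible: $N(F)=\{0\}$, whereas each of these three forms omits a variable, and so has a non-trivial zero in its radical.
\end{example}

\end{document}
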